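# Exponential enhancement of superfluidity by population imbalance in a species-selective optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a population imbalanced Fermi gas in the BEC limit, with the minority atoms confined by an optical lattice much more tightly than the majority atoms. Pair hopping assisted by excess fermions, proposed earlier within an approximate theory, can then be computed in an expansion controlled by the pair size $a$. It scales as $a^3$, whereas the balanced hopping scales as $e^{-d/a}$, with $d$ the lattice constant. In an array of tubes, imbalance therefore raises $T_c$ at fixed total density by a factor of order $(a/d)^2e^{2d/3a}$. For freely moving majority atoms this holds at any hopping and lattice constant, and at every imbalance outside a discrete set. In a stack of planes, imbalance raises the interplane stiffness exponentially, and also $T_c$ at a fixed low minority density.

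---

Atomic Fermi gases offer independent control of the pairing strength, the spin populations and the geometry [1]. An optical lattice can even be made species selective, so that it confines one component while the other moves in three dimensions [2,3].

A population imbalance $p$ normally lowers the superfluid transition temperature $T_c$ [4]. Chen, Wang, Sun and Yu reported an exception in a one-dimensional optical lattice (1DOL) [5]. In their pairing fluctuation theory, a minority atom moves to the next plane by trading its partner for an excess fermion. They obtained a constant BEC asymptote for $T_c$, and hence an enhancement over the balanced gas that grows as the logarithm of the binding energy $E_b$. The effect required small $p$, large hopping $t$ and a small or moderate lattice constant $d$. Their theory has no expansion parameter, so the size of the effect is uncontrolled.

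In this Letter, we show that in a species-selective lattice the assisted hopping can be calculated with an error that vanishes in the BEC limit. For an array of tubes (2DOL) it enhances $T_c$ by a factor that is *exponential* in $\sqrt{E_b}$. The enhancement is not restricted in $t$ or $d$, and it extends to large imbalance. The suppression of superfluidity is confined to isolated values of $p$, at which the order switches between uniform and staggered.

Later work has used the approximation of Ref. [5] for the 1DOL [6], the 2DOL [7] and the 3D lattice [8]. The largest enhancement, that of Ref. [8], grows at most as a power of $E_b$. Species-selective lattices have been treated in mean-field and $T$-matrix theories [9–11], and Ref. [10] found that imbalance lowers $T_c$ near resonance. We take the idea of partner exchange from Ref. [5]. It is related to double exchange and electron-assisted tunneling [12], and its sign to negative Josephson couplings [13]. We also use the atom–dimer description of the BEC regime [14] and the theory of coupled Bose tubes [15]. The new results are the assisted hopping amplitude and the resulting $T_c$.

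We set $\hbar=k_B=1$ and give both species the mass $m$. The minority atoms occupy $D$-dimensional sheets at transverse positions $\mathbf R_j$. These are planes for $D=2$, or tubes on a square lattice for $D=1$. With $\mathbf y$ the coordinate along a sheet,

$$
\begin{aligned}
H={}&\int d^3r\,\psi_\uparrow^\dagger\Big[-\frac{\nabla^2}{2m}+V(\mathbf r_\perp)\Big]\psi_\uparrow
+\sum_j\int d^Dy\;c_j^\dagger\Big[-\frac{\nabla_y^2}{2m}+U n_\uparrow(\mathbf y,\mathbf R_j)\Big]c_j\\
&-t\sum_{\langle jj'\rangle}\int d^Dy\,\big(c_{j'}^\dagger c_j+\text{h.c.}\big).
\end{aligned}\tag{1}
$$

The majority potential $V$ is smooth, has the symmetry of the lattice, and may have any fixed depth. The contact interaction $U$ is renormalized as in Ref. [2], so that a pair in one sheet has $E_b=1/2ma^2$. Unlike Ref. [11], we do not restrict the majority momentum in a pair to the first Brillouin zone. We define $p=(n_\uparrow-n_\downarrow)/n$, $k_F=(3\pi^2n)^{1/3}$ and $E_F=T_F=k_F^2/2m$. The BEC limit means $a\to0$ at fixed $n$, $p$, $t$, $d$ and $V$.

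We make the usual assumption of BEC-limit theories: the dimer is the only bound cluster in a sheet, and two dimers have no threshold resonance. There is no Efimov effect at equal masses [2]. We also prove that an excess atom neither binds to a dimer nor resonates with it (Supplementary Sec. II). For the other clusters the statement remains an assumption. The rest of the derivation is an asymptotic expansion, not a mathematical proof.

Far below $E_b$, the gas consists of dimers $b_j$, of mass $M=2m$, and excess atoms $\psi$. Their relative motion is three dimensional, so their scattering length is of order $a$ and their coupling $g\sim a/m$ vanishes in the BEC limit. Matching to the two- and three-body problems (Supplementary Secs. I and III) gives the transfer of dimers between sheets:

$$
H_\perp=-t\sum_{\langle jj'\rangle}\int d^Dy\;b_{j'}^\dagger b_j\Big[e^{-d/a}-w\,\psi^\dagger(\mathbf y,\mathbf R_j)\,\psi(\mathbf y,\mathbf R_{j'})\Big]+\text{h.c.},
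\qquad w=2^{D/2}\,8\pi a^3 .
\tag{2}
$$

The excess atoms form an asymptotically ideal Fermi sea. Averaging over it, we obtain the pair hopping integral

$$
t_B=t\,\big(e^{-d/a}-wG\big),\qquad G=\langle\psi^\dagger(\mathbf y,\mathbf R_j)\,\psi(\mathbf y,\mathbf R_{j'})\rangle_0 .
\tag{3}
$$

Interactions correct $G$ by $O(a\ln a)$ (Supplementary Sec. IV). For $V=0$ and a degenerate sea of density $pn$,

$$
G=\frac{s(x)}{2\pi^2d^3},\qquad s(x)=\sin x-x\cos x,\qquad x=(2p)^{1/3}k_Fd .
\tag{4}
$$

At small $p$ one has $G\simeq pn$. The assisted term thus overtakes the bare one at the exponentially small imbalance $p^*\simeq e^{-d/a}/nw$. For $V\neq0$ the small-$p$ limit is $G\simeq pn|u_0(\mathbf R_j)|^2>0$, where $u_0$ is the lowest Bloch function, normalized to unit mean square. The assisted term therefore survives at any fixed depth of the majority lattice.

Now we turn to $T_c$ in the 2DOL. The dimers in each tube have line density $n_b=(1-p)nd^2/2$ and become impenetrable as $a\to0$. One tube cannot order by itself, so $T_c$ is set by the hopping. Luttinger-liquid scaling [15] gives (Supplementary Sec. V)

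$$
T_c=C\,\big(n_b^2\,t_B^2/M\big)^{1/3},
\tag{5}
$$

where $C$ is a pure number. Chain mean-field theory estimates $C\approx5.2$, but its value does not affect the enhancement.

For $V=0$, $0<p<1$ and $s(x)\ne0$, Eqs. (3)–(5) yield our main result,

$$
\frac{T_c}{T_F}=\Big(\frac89\Big)^{1/3}\frac{C}{\pi^2}\,(k_Fa)^2\left[\frac{(1-p)\,t\,|s(x)|}{E_F\,k_Fd}\right]^{2/3}\big[1+O(a\ln a)\big].
\tag{6}
$$

The balanced gas has $T_c\propto e^{-2d/3a}$. At the same total density, therefore,

$$
\frac{T_c(p)}{T_c(0)}\simeq A\,\big[(1-p)|s(x)|\big]^{2/3}\Big(\frac ad\Big)^2e^{2d/3a},
\tag{7}
$$

where the positive constant $A$ depends only on $k_Fd$. For $V\neq0$, the same result holds with $s$ replaced by $2\pi^2d^3G$, wherever $G\ne0$.

The function $s(x)$ first changes sign at $x=4.493$. For $V=0$ and $k_Fd<3.56$, *every* imbalance $0<p<1$ thus enhances $T_c$ exponentially. Here $t_B<0$, and the condensate alternates in sign between neighboring tubes. The transformation $b_j\to(-1)^jb_j$ removes this sign, so a negative $t_B$ is as effective as a positive one. For $k_Fd\ll1$ we find $T_c\propto[p(1-p)]^{2/3}$, which peaks at $p=1/2$.

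For larger $k_Fd$, the leading hopping vanishes at

$$
p_l=\tfrac12\,(x_l/k_Fd)^3,\qquad \tan x_l=x_l,\quad x_l>0 .
\tag{8}
$$

At these points $T_c/a^2\to0$. Between them the superfluid is alternately staggered and uniform.

In the 1DOL, Eqs. (3) and (4) give

$$
\frac{|t_B(p)|}{t_B(0)}\simeq\frac8\pi\,|s(x)|\Big(\frac ad\Big)^3e^{d/a}.
\tag{9}
$$

The ground-state stiffness along the lattice, $2n_\downarrow|t_B|d^2$, is enhanced by $(1-p)$ times this factor. At fixed total density, $T_c$ does not follow, because each plane has its own Berezinskii–Kosterlitz–Thouless transition [16].

The hopping does control $T_c$ when the dimers are dilute, $n_\downarrow d\ll M|t_B|$. They then form an anisotropic 3D Bose gas with

$$
T_c=2\pi\Big[\frac{n_\downarrow}{\zeta(3/2)}\Big]^{2/3}\Big(\frac{2|t_B|d^2}{M^2}\Big)^{1/3}.
\tag{10}
$$

Taking $n_\downarrow\to0$ first, we find that adding majority atoms at fixed $n_\downarrow$ raises $T_c$ by the cube root of Eq. (9), which is proportional to $(a/d)\,e^{d/3a}$.

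The origin of the large factor is simple. In the balanced gas, the majority atom of a dimer must cross the space between two sheets at energy $-E_b$, at the cost $e^{-d/a}$. With a Fermi sea present, the minority atom can release its partner and capture another at the next sheet. No majority atom has to tunnel, and the cost is only the pair volume $w$. The process is coherent if the released atom fills the state vacated by the captured one. This condition produces the factor $G$, and the exchange of two fermions produces the minus sign.

Our result does not give a constant asymptote: $T_c$ in Eq. (6) falls as $a^2$. It also makes no claim about the spin-independent one-band model of Ref. [5], where the majority atoms are confined more tightly than the pair size. In an experiment, Eq. (1) requires $a$ to exceed the width of the minority orbitals, which limits the attainable enhancement.

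The staggered superfluid should show pair momentum peaks at the corners of the Brillouin zone. These peaks should move to the zone center as $p$ crosses $p_1$. Since $p_l$ is independent of $t$ and $a$ at leading order, Eq. (8) offers a parameter-free test of the exchange mechanism.

---

[1] I. Bloch, J. Dalibard and W. Zwerger, Rev. Mod. Phys. **80**, 885 (2008).

[2] Y. Nishida and S. Tan, Phys. Rev. Lett. **101**, 170401 (2008). Their $a_{\rm eff}$ equals $\sqrt2\,a$ here. They find no Efimov effect for confined-to-free mass ratios between 0.0351 and 6.35 (planes), or between 0.00646 and 2.06 (tubes).

[3] G. Lamporesi *et al.*, Phys. Rev. Lett. **104**, 153202 (2010).

[4] L. Radzihovsky and D. E. Sheehy, Rep. Prog. Phys. **73**, 076501 (2010).

[5] Q. Chen, J. Wang, L. Sun and Y. Yu, arXiv:1904.09576.

[6] J. Wang *et al.*, arXiv:2001.00545 and arXiv:2001.04922.

[7] L. Sun *et al.*, arXiv:2110.06845; L. Sun and Q. Chen, arXiv:2205.04045.

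[8] L. Sun and Q. Chen, arXiv:2610.26997.

[9] M. Iskin and A. L. Subaşı, Phys. Rev. A **82**, 063628 (2010).

[10] X. S. Yang, B. B. Huang and S. L. Wan, Eur. Phys. J. B **83**, 445 (2011).

[11] L. Zhang, Y. Che, J. Wang and Q. Chen, arXiv:1710.00200.

[12] C. Zener, Phys. Rev. **82**, 403 (1951); K. Vladár and A. Zawadowski, Phys. Rev. B **28**, 1564 (1983).

[13] B. I. Spivak and S. A. Kivelson, Phys. Rev. B **43**, 3740 (1991).

[14] P. Pieri and G. C. Strinati, Phys. Rev. Lett. **96**, 150404 (2006).

[15] A. F. Ho, M. A. Cazalilla and T. Giamarchi, Phys. Rev. Lett. **92**, 130405 (2004); M. A. Cazalilla, A. F. Ho and T. Giamarchi, New J. Phys. **8**, 158 (2006).

[16] D. S. Fisher and P. C. Hohenberg, Phys. Rev. B **37**, 4936 (1988).

[17] G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957).

[18] H. G. Vaidya and C. A. Tracy, Phys. Rev. Lett. **42**, 3 (1979).

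---

# Supplementary Information

## I. Pair orbital and bare hopping

Set $t=V=0$. The relative kinetic energy of a pair is $k_\parallel^2/m+k_\perp^2/2m$, where $\parallel$ denotes the directions along the sheet. In terms of $\mathbf q=(\sqrt2\,\mathbf k_\parallel,\mathbf k_\perp)$, the bound state is

$$
\tilde\phi(\mathbf k)=\frac{(2^{D/2}\,8\pi/a)^{1/2}}{q^2+a^{-2}} .
\tag{S1}
$$

We use $d^3k=2^{-D/2}d^3q$ and

$$
\int\frac{d^3q}{(2\pi)^3}\frac{e^{i\mathbf q\cdot\mathbf r}}{(q^2+a^{-2})^2}=\frac{a}{8\pi}\,e^{-r/a}.
$$

At $r=0$ this confirms the normalization. At $r=d$ it gives the overlap of orbitals on neighboring sheets. Together with the value of Eq. (S1) at $\mathbf k=0$,

$$
\langle\phi_{j'}|\phi_j\rangle=e^{-d/a},\qquad \Big(\int d^3r\,\phi\Big)^2=\tilde\phi(0)^2=w .
\tag{S2}
$$

Dimer states in different sheets are orthogonal, since their minority atoms are in different sheets. First-order degenerate perturbation theory thus gives the bare hopping $te^{-d/a}$.

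The next contribution to the same bond is third order in $t$, with relative size $(mtad)^2$. A smooth $V$ changes $w$ by a relative $O(mVa^2)$ and the tunneling exponent by $O(mVad)$. All these corrections vanish as $a\to0$.

## II. An excess atom does not bind to a dimer

On the scale $E_b$ we may again set $t=V=0$. Take two majority atoms and one minority atom with zero total momentum along the sheet. Let the energy be $-\kappa^2/2m$, with $\kappa\ge1/a$. In the rescaled momenta, the wave function is

$$
\frac{F(\mathbf q)-F(\mathbf q')}{S+u},\qquad S=\kappa^2+q^2+q'^2,\qquad u=\mathbf q_\parallel\cdot\mathbf q'_\parallel .
$$

The contact condition gives the Skorniakov–Ter-Martirosian equation [2,17]

$$
L(\mathbf q)F(\mathbf q)=-\frac1{2\pi^2}\int d^3q'\,\frac{F(\mathbf q')}{S+u},\qquad
L=\sqrt{\kappa^2+q^2-q_\parallel^2/4}-\frac1a .
\tag{S3}
$$

Since $|u|\le S/2$, we may expand $1/(S+u)=\sum_\nu(-u)^\nu/S^{\nu+1}$. Each kernel $u^\nu/S^{\nu+1}$ is positive semidefinite, because $u$ is and $\nu!/S^{\nu+1}=\int_0^\infty d\sigma\,\sigma^\nu e^{-\sigma S}$.

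If $F$ is even in $\mathbf q_\parallel$, only even $\nu$ contribute. Multiplying Eq. (S3) by $F^*$ and integrating makes the left side positive and the right side nonpositive. There is no such solution.

If $F$ is odd, only odd $\nu$ contribute. Reduce the kernel to the half-space $q_x>0$ for $D=1$, with $x$ along the sheet, or to an odd angular harmonic $\ell$ for $D=2$. In the latter case, the angular average of $\cos^\nu\theta\cos\ell\theta$ lies between $0$ and $1/2$, the value at $\nu=\ell=1$. Summing the geometric series shows that the reduced kernel is nonnegative and no larger than the lowest odd component of

$$
\mathcal K=\frac1{2\pi^2}\,\frac43\,\frac{u}{S^2}.
$$

Apply the Schur test with $h=q_x/q^4$, and write $Q^2=\kappa^2+q^2$. For $q_x>0$,

$$
\mathcal Kh=\frac{2}{3\pi^2}\,q_x\,\frac{4\pi}{3}\int_0^\infty\frac{dq'}{(Q^2+q'^2)^2}=\frac{2q_x}{9Q^3},
$$

$$
Lh\ge\Big(\sqrt{\kappa^2+3q^2/4}-\kappa\Big)\frac{q_x}{q^4}\ge\frac{3q_x}{8Q^3}.
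$$

The quadratic form on the right of Eq. (S3) is therefore at most $16/27$ of that on the left, and again there is no solution.

The argument includes $\kappa=1/a$, where a threshold solution $F\sim q^{-2}$ would still have finite forms. There is thus neither a trimer nor a resonance, and the atom–dimer scattering length is a finite multiple of $a$.

## III. The exchange amplitude

Write $\mathbf y_j=(\mathbf y,\mathbf R_j)$ and $\mathbf X_i=(\mathbf y+\mathbf r_{i\parallel})/2$. At $t=0$, an exact low-energy atom–dimer state with the dimer in sheet $j$ has the form

$$
\Psi_j=\frac1{\sqrt2}\Big[\phi(\mathbf r_1-\mathbf y_j)\,\chi_j(\mathbf X_1,\mathbf r_2)-\phi(\mathbf r_2-\mathbf y_j)\,\chi_j(\mathbf X_2,\mathbf r_1)\Big]+\Psi_j^{c}.
\tag{S4}
$$

Here $\chi_j$ is the full atom–dimer scattering wave function. The breakup channel is closed by an energy $E_b$, so $\Psi_j^c$ decays exponentially, on the scale $a$, as either majority atom leaves the minority atom.

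The first-order transfer amplitude is $-t\int d^Dy\,d^3r_1\,d^3r_2\,\Psi_{j'}^*\Psi_j$. Any term containing $\Psi^c$ requires one majority atom to be near both sheets, and is exponentially small in $d/a$. The same holds for the direct terms, whose noninteracting part is the bare hopping. The two exchange terms are equal and add up to

$$
+t\int d^Dy\,d^3r_1\,d^3r_2\;\phi(\mathbf r_2-\mathbf y_{j'})\,\chi_{j'}^*(\mathbf X_2,\mathbf r_1)\;\phi(\mathbf r_1-\mathbf y_j)\,\chi_j(\mathbf X_1,\mathbf r_2).
$$

The orbitals hold $\mathbf r_1$ near $\mathbf y_j$ and $\mathbf r_2$ near $\mathbf y_{j'}$. Both $\chi$'s are thus evaluated at an atom–dimer distance $d\gg a$, where they are smooth. Expanding them, and using Eq. (S2) and the evenness of $\phi$, we obtain

$$
tw\int d^Dy\;\chi_{j'}^*(\mathbf y,\mathbf y_j)\,\chi_j(\mathbf y,\mathbf y_{j'})\,\big[1+O(a^2)\big].
\tag{S5}
$$

This is the matrix element of the second term of Eq. (2) between the same scattering states. No Born approximation has been made, and $w$ does not depend on the unknown core $\Psi^c$.

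Terms of second order in $t$ that pass through broken pairs carry an extra factor $t/E_b\propto a^2$. They cannot transfer a dimer between nearest neighbors, because the lattice is bipartite.

## IV. Many-body corrections

The low-energy Hamiltonian consists of the dimer sheets, the ideal Fermi sea, Eq. (2), and the contact coupling $g\sum_j\int d^Dy\,b_j^\dagger b_j\,\psi^\dagger\psi(\mathbf y_j)$.

Without $g$, the energy density is a sum of strictly convex functions of the dimer and excess densities. The dimer curvature is of order one in tubes and of order $1/|\ln a|$ in planes. The coupling $g=O(a)$ therefore causes no phase separation at fixed $p$.

Let $\mathcal O=b_{j'}^\dagger b_j$ and let $\delta n$ be the dimer density fluctuation. We integrate out the Fermi sea in cumulants of $g$ and $tw$. The first cumulant of Eq. (2) is Eq. (3). The second cumulants contain a particle–hole bubble $\Pi$. Its static Fourier transform is bounded, and in imaginary time it falls as $\tau^{-2}$ at fixed distance. The resulting terms are as follows.

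*Order $g$.* The mean dimer density is a weak periodic potential. In tubes, its first-order effect on the excess wave functions at $\mathbf R_j$ is of order $mgn_b\int d^2k_\perp/k_\perp^2$, taken between $1/d$ and $1/a$. This changes $G$ by $O(a\ln a)$. In planes the logarithm is absent.

*Order $g\,tw$.* The hopping is corrected by an amount of order

$$
g\,tw\int d^Dy\,d\tau\;\Pi(\mathbf y,\tau)\,\frac{\langle\delta n(\mathbf y,\tau)\,\mathcal O\rangle}{\langle\mathcal O\rangle}.
$$

The last factor is the density disturbance from moving one dimer. At a large space-time distance $\varrho$ it is $O(\varrho^{-D})$, while $\Pi=O(\varrho^{-2})$, so the integral converges there. At short distances it has at most the logarithm found above. The correction to $G$ is again $O(a\ln a)$. The uncontracted remainder is the operator $\delta n\,\mathcal O$.

*Orders $g^2$ and $(tw)^2$.* These generate the couplings $\delta n\,\delta n$ and $\mathcal O\mathcal O$, respectively. In planes, the induced attraction is $O(a^2)$. It is negligible against the logarithmically small dimer repulsion, as Eq. (10) requires.

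For tubes we must also check that none of these terms grows at low temperature. The dimer–dimer scattering length is $O(a)$, so the Luttinger parameter is $K=1+O(n_ba)$. At $K=1$, the operator $\mathcal O$ has scaling dimension $1/2$. Both the smooth and the oscillating parts of $\delta n$ have dimension $1$.

A coupling of dimension $\Delta$ grows by the factor $(E_F/T)^{2-\Delta}$, or acts through $\ln(E_F/T)$ if $\Delta=2$. At $T\sim T_c\propto a^2$ this gives the following sizes, with logarithms omitted.

| Term | $\Delta$ | Bare size | Effect at $T_c$ |
|---|---|---|---|
| Hopping, Eq. (3) | $1/2$ | $a^3$ | $1$ |
| Corrections to $G$ | $1/2$ | $a^4$ | $a$ |
| Longer-range hopping | $1/2$ | $a^5$ | $a^2$ |
| $\mathcal O\mathcal O$ on different bonds | $\ge1$ | $a^6$ | $\le a^4$ |
| $\delta n\,\mathcal O$ | $3/2$ | $a^4$ | $a^3$ |
| $K-1$ within a tube | $2$ | $a$ | $a$ |
| $\delta n\,\delta n$ between tubes | $2$ | $a^2$ | $a^2$ |

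The retarded $\tau^{-2}$ tail of $\Pi$ adds one to the total dimension of a term. It is therefore marginal for $\mathcal O\mathcal O^\dagger$, with strength $a^6$, and irrelevant in the other cases.

Only the first row survives as $a\to0$. In particular, density-wave order between the tubes cannot set in first, since its coupling is marginal and of size $a^2$. The largest relative correction is $O(a\ln a)$. Finally, $T_c$ lies far below the excess Fermi energy at fixed $p$, which justifies the zero-temperature form of Eq. (4).

## V. Transition temperature of the tubes

An impenetrable Bose gas has sound velocity $v=\pi n_b/M$ and correlation function [18]

$$
\langle b^\dagger(y)b(0)\rangle\to\frac{B^2}{|y|^{1/2}},\qquad B^2=\rho_\infty\sqrt{n_b/\pi},\qquad\rho_\infty\approx0.924 .
$$

Write $b_j=Be^{i\theta_j}$ and remove the sign of $t_B$ by staggering. By Sec. IV, the action reduces to

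$$
\mathcal S=\sum_j\mathcal S_{K=1}[\theta_j]-2\lambda\sum_{\langle jj'\rangle}\int dy\,d(v\tau)\,\cos(\theta_j-\theta_{j'}),\qquad\lambda=\frac{|t_B|B^2}{v}.
$$

This is the standard model of Josephson-coupled tubes, which orders in three dimensions at a nonzero temperature [15]. Its only lengths are $\lambda^{-2/3}$ and $v/T$. Hence $T_c$ is a pure number times $v\lambda^{2/3}$, and inserting $v$ and $B$ gives Eq. (5).

Equation (6) then follows from

$$
n_b=\frac{(1-p)k_F^3d^2}{6\pi^2},\qquad |t_B|\simeq\frac{4\sqrt2}{\pi}\,t\Big(\frac ad\Big)^3|s(x)| .
$$

To estimate $C$, we use the chain mean-field condition $4|t_B|\chi_b(T_c)=1$ with the single-tube susceptibility [15]

$$
\chi_b=\frac{B^2}{\sqrt2\,v}\Big[\frac{\Gamma(1/8)\Gamma(3/4)}{\Gamma(7/8)}\Big]^2\Big(\frac{v}{2\pi T}\Big)^{3/2}.
$$

This gives $C\approx5.2$.

For $p=0$ the range of scales is larger, $\ln(E_F/T_c)\sim d/a$, and the marginal terms must be reconsidered. The only power-law coupling between tubes is the exchange of minority atoms by two dimers. It is marginal and of size $t^2a/E_b\propto a^3$, so it remains negligible.

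The shift of $K$ changes the exponent in $T_c\propto t_B^{2K/(4K-1)}$ to $2/3+O(n_ba)$. Since $\ln t_B\simeq-d/a$, this multiplies $T_c(0)$ by a finite constant that depends only on $n_bd$. Thus $T_c(0)$ equals this constant times Eq. (5) evaluated at $t_B=te^{-d/a}$. Dividing Eq. (6) by it gives Eq. (7), in which $C$ cancels.
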